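# Delay-independent synchronization of noisy neural networks by extended time-delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of noisy FitzHugh–Nagumo neurons, one of which receives extended time-delayed feedback with gain $K$, delay $\tau$, and memory parameter $R$. Simulations of two neurons have indicated that synchronization becomes insensitive to $\tau$ as $R$ grows. We prove this for the full nonlinear equations, with any number of neurons and any coupling matrix. Spike rates, interspike interval distributions, and phase synchronization approach those of a delay-free network at the rate $(1-R)^{1-o(1)}$. For every gain this holds over a diverging number of memory times, and for weak gain it holds at infinite time. For arbitrary gain, it extends to times beyond any power of $1/(1-R)$ if a susceptibility stays below a threshold at the harmonics of $1/\tau$. Below this threshold we derive the remaining delay dependence to first order in $1-R$ and show that this order is optimal.

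## 1. Introduction

Excessive synchrony of neural firing accompanies disorders such as epilepsy and Parkinson's disease. Feedback of a delayed signal, first devised for chaos control [Pyragas, 1992], has been proposed as a way to regulate it [Rosenblum & Pikovsky, 2004; Popovych et al., 2005]. Neural timescales are rarely known precisely, so a useful controller should not require a finely tuned delay.

Hauschildt et al. [2006] showed that delayed feedback on one of two noisy excitable neurons strengthens or weakens their synchronization, depending on the delay. Hövel et al. [2009] compared different ways of applying the force. Hövel, Dahlem & Schöll [2008] used the extended feedback of Socolar et al. [1994] and found numerically that the dependence on the delay fades for large memory parameter. They left an analytical explanation open.

The analytical treatments known to us simplify the dynamics. They expand around a fixed point [Pomplun et al., 2007; Majer & Schöll, 2009], use a few discrete states [Prager et al., 2007; Pototsky & Janson, 2008], or describe weakly coupled units by point processes [Zheng & Pikovsky, 2022].

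In this paper we prove the robustness for arbitrary networks without such a reduction. We also obtain what the simulations did not provide: the limiting dynamics, the rate of convergence, a threshold for persistence, and a formula for the residual delay dependence.

Several ideas come from earlier work. Sieber [2016] treated $R\to1$ for deterministic periodic orbits as proportional control with a slowly updated reference. Du et al. [2023] approximated mean-field equilibria by diffusions with a slowly fading memory. In finite-dimensional stochastic approximation, a bias proportional to the step size is known [Allmeier & Gast, 2024; Huo et al., 2024]. Those results do not cover our setting, where the memory is a function on a delay interval, the noise is degenerate, and the observables are discontinuous functions of the path.

Section 2 introduces the model, and Sec. 3 states the robustness theorem. Sections 4 and 5 provide estimates for its proof in Sec. 6. Section 7 gives the residual delay dependence, Sec. 8 treats the measures of synchronization, and Sec. 9 concludes.

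## 2. Model

We consider $N$ neurons with activators $x_i$ and inhibitors $y_i$:

$$
\begin{aligned}
\epsilon_i\dot x_i&=x_i-\frac{x_i^3}{3}-y_i+\sum_jC_{ij}(x_j-x_i),\\
dy_i&=[x_i+a_i+\delta_{i1}K(m-y_1)]\,dt+D_i\,dW_i .
\end{aligned}\tag{1}
$$

Here $\epsilon_i,D_i,K>0$, the real numbers $a_i$ and $C_{ij}$ are arbitrary, and the $W_i$ are independent Wiener processes. We write $Z$ for the full state and put $y=y_1$, $W=W_1$, and $\beta=K/D_1$. The memory obeys

$$
m(t)=R\,m(t-\tau)+(1-R)\,y(t-\tau),\qquad t\ge\tau,\quad 0\le R<1. \tag{2}
$$

Thus $K(m-y)$ is the recursive form of the extended feedback $K\sum_{n\ge0}R^n[y(t-(n+1)\tau)-y(t-n\tau)]$. The system of Hövel et al. [2008] is the case $N=2$, $C_{12}=C_{21}$, $a_i=1.05$, $\epsilon_1=0.005$, $\epsilon_2=0.1$.

The state $Z(0)$ and the history, that is, $m$ on $[0,\tau)$, are deterministic. Unless stated otherwise, the history is a constant $\mu_0$, as for a network that was at rest before $t=0$. The memory time $\theta$ and our small parameter $h$ are defined by

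$$
\eta=1-R,\qquad \theta=\tau/\eta,\qquad h=\eta\,(1+1/\tau). \tag{3}
$$

### 2.1 Observables and error terms

Let $L=\lceil\log(1/h)\rceil^4$; any fixed multiple would serve equally well. An *observable* $\Psi$ is a measurable function of the path on a window $[-\ell,0]$, $\ell\le L$, that is bounded by a fixed polynomial in $\sup|Z|$. Its value on $[t-\ell,t]$ is $\Psi_t$. The expectation given the past up to time $s$ is $E_s$, with $E_s=E$ for $s\le0$, and $\|\cdot\|_p$ is the $p$th moment norm.

We write $X\prec\delta$, or $X=O_\prec(\delta)$, if

$$\|X\|_p\le c_{p,\alpha}h^{-\alpha}\delta\quad\text{for all }p\ge1,\ \alpha>0$$

as $h\to0$, uniformly over the stated times. A term is *negligible* if it is $\prec h^q$ for every $q$. For example, $L\prec1$, and $e^{-c\sqrt L}$ is negligible. Constants may depend on the network, the gain, and the initial data.

### 2.2 The clamped network

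Replacing $m$ in (1) by a constant $\mu$ gives the *clamped network*, which contains neither $\tau$ nor $R$. We will see that it has a unique stationary state. Let $\langle\cdot\rangle_\mu$ be the average in this state and $\Phi(\mu)=\langle y\rangle_\mu$. The response kernel $\rho_{\Psi,\mu}\in L^2(0,\infty)$ is defined by

$$
\beta\Big\langle\Psi\int_{-\infty}^0\phi(-r)\,dW(r)\Big\rangle_\mu=\int_0^\infty\rho_{\Psi,\mu}(u)\phi(u)\,du\quad\text{for all }\phi\in L^2. \tag{4}
$$

For $\Psi=y(0)$ we write $\rho_\mu$. We will also see that the solution of

$$
\theta\dot\mu_t=\Phi(\mu_t)-\mu_t \tag{5}
$$

with initial value $\mu_0$ converges monotonically to a fixed point $\mu_*$ of $\Phi$. As a function of $t/\theta$, it is independent of $\tau$ and $R$.

At $\mu=\mu_*$ we drop the index $\mu$ and define the susceptibility

$$
\chi(z)=\int_0^\infty e^{-zu}\rho(u)\,du,\qquad \chi_k=\chi(i\omega_k),\qquad \omega_k=2\pi k/\tau .
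$$

## 3. Robustness against the time delay

Our main result gives conditions under which, for every observable,

$$
E\Psi_t-\langle\Psi\rangle_{\mu_t}\prec h,\qquad m(t)-\mu_t\prec h^{1/2}. \tag{6}
$$

**Theorem 1.** *Consider any network (1).*

*(a) For every gain, (6) holds for $3L\le t\le\theta\sqrt{\log(1/h)}$, with constants independent of $\tau\in(0,\infty)$.*

*(b) There is $K_0>0$, depending only on the network, such that for $K\le K_0$ the fixed point $\mu_*$ is unique and, for every bounded history,*
$$\limsup_{t\to\infty}|E\Psi_t-\langle\Psi\rangle|\prec h,$$
*with constants independent of $\tau\in(0,\infty)$.*

*(c) Fix any gain and any delay such that*
$$
\operatorname{Re}\chi_k<1\quad\text{for all }k\in\mathbb Z. \tag{7}
$$
*Then (6) holds for $3L\le t\le\eta^{-q}$, for every $q$.*

*(d) If instead $\chi_0<1$ and $\operatorname{Re}\chi_k>1$ for some $k$, the second estimate in (6) fails on $3L\le t\le\eta^{-2}$.*

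Part (a) covers all three synchronization regimes of Hövel et al. [2008], at their gain $K=1.5$. In Sec. 5 we show that (7) holds generically for short delays, whatever the gain.

## 4. Moments and mixing

We begin with bounds that are uniform in $\tau$ and $R$. Subtracting the noise increment from each $y_i$ and applying Gronwall's lemma to $\sum_i(\epsilon_ix_i^2+y_i^2)$ gives

$$
\sup_{[s,s+1]}|Z|^2\le c\Big(1+|Z(s)|^2+\int_s^{s+1}m^2\,dr+\sum_i\sup_{[s,s+1]}|W_i-W_i(s)|^2\Big).
$$

Hence solutions are global and depend continuously on the driving paths, and moments at fixed times control moments of observables.

**Lemma 1.** *Let $\Gamma=2\max(1,K)$, $\lambda>0$, and $U(m)=2\cosh\lambda m$. There is a function $V=V_\lambda\ge U(y)$ such that, for any adapted input $m$,*

$$
E_sV(Z(t))\le e^{-\Gamma(t-s)}V(Z(s))+c+\frac\Gamma2\int_s^te^{-\Gamma(t-r)}E_sU(m(r))\,dr. \tag{8}
$$

*It is comparable to $e^{\lambda|z|_*}$, where $|z|_*$ is independent of $\lambda$ and comparable to $|z|$. Under (2), all exponential moments of $Z(t)$ and $m(t)$ are bounded uniformly in $t$, $\tau$, and $R$.*

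*Proof.* For constants $g,A>0$, put

$$
w_i^\pm=\pm y_i+g\epsilon_i(A\pm x_i)_+,\qquad w=\max_{i,\pm}w_i^\pm,\qquad V=\sum_{i,\pm}e^{\lambda w_i^\pm}.
$$

Let $|z|_*$ be the value of $w$ at $A=0$. We have $w\ge|y_i|$ and $w\ge g\epsilon_i|x_i|/2$. We may therefore fix $g$, independently of $A$, so that every coupling sum in (1) has modulus at most $w/4$.

Write the drift of $w_i^+$ as $\delta_{i1}K(m-w_1^+)+d_i$. For $x_i\le-A$ we have $d_i\le|a_i|-A$. For $x_i>-A$, substituting $y_i=w_i^+-g\epsilon_i(A+x_i)$ gives

$$d_i\le c_A+g(w/4-w_i^+),$$

because $-gx_i^3/3$ dominates the terms linear in $x_i$. By convexity, the control contributes at most $Ke^{\lambda m}$ to the drift of $e^{\lambda w_1^+}$. The variables $w_i^-$ are treated symmetrically.

Choose $A$ so that $\lambda(|a_i|-A)+\lambda^2D_i^2/2\le-2\Gamma$ for all $i$. For large $w$, and apart from the control, each term of $V$ with $w_i^\pm\ge w/2$ then has drift at most $-2\Gamma e^{\lambda w_i^\pm}$. The other terms contribute at most $c(1+w)e^{\lambda w/2}$. So the drift of $V$ is at most $-\Gamma V+c+KU(m)$, and localization gives (8).

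Under (2), $m(t)$ is a convex combination of the history and of earlier values of $y$. The quantity $u=\sup_{r\le t}EV(Z(r))$ is finite by induction over delay intervals. Convexity of $U$ and (8) give $u\le c+u/2$. ∎

For the clamped network started at $z$, (8) and Markov's inequality also give $E|Z(t)|^p\le c(1+|z|)^p$.

We use three standard facts, with $\mathcal H$ denoting relative entropy.

- If $u$ is adapted, the law of a Wiener process with drift $u$ has entropy at most $\frac12E\int|u|^2dt$ relative to Wiener measure [Lehec, 2013].
- Two probability measures have overlap at least $\frac12e^{-\mathcal H}$ and squared Hellinger distance at most $\mathcal H$ [Tsybakov, 2009]. By Cauchy–Schwarz, the latter implies
$$|\nu f-\nu'f|^2\le2(\nu f^2+\nu'f^2)\,\mathcal H(\nu|\nu').\tag{9}$$
- Harris' theorem [Hairer & Mattingly, 2011; in this form, Hairer, 2010]: Suppose that $PV\le qV+c$ with $q<1$ and $V\ge1$. Suppose also that on each sublevel set of $V$ the overlap of any two transition probabilities has a positive lower bound. Then $P$ has a unique invariant law $\pi$, and $|P^nf-\pi f|\le c'e^{-\kappa n}V$ for $|f|\le V$. The constants depend only on these data.

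**Lemma 2.** *The clamped network has a unique stationary state. Uniformly for bounded $\mu$ and $K$, its semigroup satisfies*
$$|P_t^\mu f-\langle f\rangle_\mu|\le ce^{-\kappa t}V\quad\text{for }|f|\le V.$$

*Proof.* The drift condition follows from (8). For the overlap we couple by a change of measure, as in Guillin & Wang [2012]. Let $z,z'$ lie in a compact set, and let $Z$ start at $z$.

Add to $x(t)$ the cubic polynomial in $t$ that changes the initial position and velocity to those belonging to $z'$, and that vanishes together with its derivative at $t=1$. Define new inhibitors by the first line of (1). The resulting process starts at $z'$ and equals $Z$ at $t=1$. It solves the clamped equations with an additional drift in the noise, and this drift is polynomial in $Z$. Thus $\mathcal H(P_1^\mu(z,\cdot)|P_1^\mu(z',\cdot))\le c$, which bounds the overlap from below. ∎

If $\phi$ in (4) is supported in $[j,j+1]$, the stochastic integral has mean zero and is separated from $\Psi$ by a gap $j-\ell$. For a fixed observable, Lemma 2 therefore gives

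$$
\|\rho_{\Psi,\mu}\|_{L^2[j,j+1]}\le cKe^{-\kappa j}. \tag{10}
$$

Moreover, $\mu\mapsto\rho_\mu$ is continuous in $L^1$. Indeed, the tails are uniformly small. For $\phi$ supported in a bounded interval, the stationary state in (4) can be replaced, with a uniformly small error, by a fixed initial point in the distant past. Then $y(0)$ is continuous in $\mu$ in mean square.

Finally, (8) gives $U(\Phi(\mu))\le c+U(\mu)/2$. For all large $M$, the interval $[-M,M]$ is therefore mapped into itself by $\Phi$ and contains all fixed points. We fix such an $M$. Except in part (b), we also require $M\ge|\mu_0|$.

## 5. Response to the memory

Next we compare the controlled network with the clamped one. Iterating (2) gives

$$
m(t)=R^{\lfloor t/\tau\rfloor}m(t\bmod\tau)+\mathcal Ay(t),\qquad
\mathcal Af(t)=\eta\sum_{1\le n\le t/\tau}R^{n-1}f(t-n\tau). \tag{11}
$$

The operator $\mathcal A$ has total weight at most one. It gives weight $\prec h$ to any time interval of length $O(L)$, so the times $t<3L$ can be discarded inside $\mathcal A$.

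**Lemma 3.** *If $X$ is adapted and has bounded moments of all orders, then $\mathcal A[X(t)-E_{t-3L}X(t)]\prec h^{1/2}$.*

*Proof.* Split the sum into residue classes modulo $n_0=\lceil3L/\tau\rceil$. Each class is a sum of martingale differences. The squared weights add up to at most $\eta$. Burkholder's inequality and Cauchy–Schwarz give the bound $c_p(n_0\eta)^{1/2}\le c_p(3Lh)^{1/2}$. ∎

From now on, $s=t-3L\ge0$.

**Lemma 4.** *For $|\mu|\le M$ and $p\ge2$,*

$$
\|E_sy(t)-\Phi(\mu)\|_p\le c_1K\sup_{s\le r\le t}\|m(r)-\mu\|_p+O_\prec(h^{1/2}).
$$

*The constant $c_1$ is independent of $p$, $\tau$, $R$, and of $K$ when $K\le1$. For upper limits $t\to\infty$, it is also independent of the initial data.*

*Proof.* Take $\lambda=2$ and $B(t)=(U(m(t))-c_*)_+$. By (11), $U(m(t))$ is at most a convex combination of $U(\text{history})$ and the values $V(Z(t-n\tau))$. Use Lemma 3 to replace these values by conditional expectations. Estimate those by (8), with $U\le c_*+B$.

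If $c_*$ exceeds $\sup U(\text{history})$ and $2[c+V(Z(0))]$, we obtain

$$\sup_t\|B\|_p\le\tfrac12\sup_t\|B\|_p+O_\prec(h^{1/2}).$$

For upper limits, $c_*=2c$ suffices. Hence $B\prec h^{1/2}$, and (8) becomes

$$
E_sV_2(Z(r))\le e^{-\Gamma(r-s)}V_2(Z(s))+c+O_\prec(h^{1/2}). \tag{12}
$$

Put $f_j=P_j^\mu y-\Phi(\mu)$, so that $f_j^2\le ce^{-2\kappa j}V_2$ by Lemma 2. Then

$$
E_sy(t)-\Phi(\mu)=f_{3L}(Z(s))+\sum_{j=0}^{3L-1}E_s[f_j(Z(t-j))-f_{j+1}(Z(t-j-1))].
$$

The first term is negligible. The $j$th summand compares the controlled and clamped evolutions over one unit of time, and these differ by the noise drift $\beta(m-\mu)$. By (9) and (12), its modulus is at most

$$
cKe^{-\kappa j}\big[1+e^{-\Gamma(3L-j)}V_2(Z(s))+O_\prec(h^{1/2})\big]\Big(E_s\int_{t-j-1}^{t-j}(m-\mu)^2dr\Big)^{1/2}.
$$

The middle term in the bracket contributes a negligible amount. Taking norms and summing over $j$ proves the claim. ∎

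We enlarge $c_1$ so that also $\|\rho_\mu\|_{L^1}\le c_1K$.

For a finer estimate, put $v=m-\mu$ on $[s,t]$. Define $\hat v(r)=v(r-n_r\tau)$, where $n_r=\lfloor(r-s)/\tau\rfloor$. This function is already known at time $s$, and (2) gives

$$
v(r)-\hat v(r)=\eta\sum_{n=1}^{n_r}(y-m)(r-n\tau)\prec h. \tag{13}
$$

Norms without an index refer to $L^2[s,t]$.

**Lemma 5.** *Let $h^{1/2}\le\delta\le h^{1/3}$. On any event determined at time $s$ on which $\|\hat v\|\prec\delta$,*

$$
E_s\Psi_t=\langle\Psi\rangle_\mu+\int_0^{3L}\rho_{\Psi,\mu}(u)\,v(t-u)\,du+O_\prec(\delta^2).
$$

*Proof.* Set $v$ to zero once $\int_s^rv^2$ reaches one, which has negligible probability on the given event. By Girsanov's theorem, $\tilde W=W+\beta\int_sv$ is a Wiener process under a measure $\mathbb Q$, with

$$
\frac{d\mathbb P}{d\mathbb Q}=e^{\beta I(v)-\beta^2\|v\|^2/2},\qquad I(v)=\int_s^tv\,d\tilde W .
$$

This density and its inverse have bounded moments, so $\prec$ has the same meaning under both measures. Until the cutoff, $Z$ coincides with the clamped solution driven by $\tilde W$, which we use in its place. Taylor expansion gives

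$$
E_s\Psi_t=E_s^{\mathbb Q}\Big[\Psi_t\Big(1+\beta I(v)+\frac{\beta^2}2\big(I(v)^2-\|v\|^2\big)\Big)\Big]+O_\prec(\delta^3). \tag{14}
$$

The quadratic term is $\prec\delta^2$. Since $\Psi_t$ depends only on times after $s+2L$, the first term is $\langle\Psi\rangle_\mu$ up to a negligible error.

In the linear term, replace $v$ by $\hat v$ using (13), and split the integral at $s+L$. The early part has mean zero and is separated from $\Psi_t$ by a gap $L$, so it contributes a negligible amount. The remaining expression involves only times after $s+L$. By Lemma 2, its mean is the stationary one up to a negligible error. The same splitting applies in the stationary state, so (4) and (13) give the claim. ∎

The proof also applies to a network clamped at $\mu\pm h^{1/2}$, with $\hat v=v$. It shows that

$$\Phi'(\mu)=\int_0^\infty\rho_\mu\,du.$$

Thus $\Phi$ is $C^1$, and $|\Phi'|\le c_1K$ on $[-M,M]$. This proves the assertion about (5). If $\chi_0<1$, the convergence $\mu_t\to\mu_*$ is exponential in $t/\theta$.

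The inequality $\chi_0<1$ is generic. If $\mu_0$ is not itself a fixed point, monotone convergence forces $\chi_0\le1$. The clamped network depends on $a_1$ and $\mu$ only through $a_1+K\mu$. Hence $\langle x_1\rangle_\mu=X(a_1+K\mu)$ for a function $X$ that does not depend on $a_1$, and stationarity gives

$$K[\Phi(\mu)-\mu]=a_1+X(a_1+K\mu).$$

So $\chi_0=1$ requires $-a_1$ to be a critical value of the $C^1$ function $X$. By Sard's theorem, such $a_1$ form a null set. When $\chi_0<1$, the Riemann–Lebesgue lemma yields (7) for all sufficiently short delays.

## 6. Slow dynamics of the memory

We now prove Theorem 1. Put $e=m-\mu_t$, extended by zero to negative times. From (5), $\mu_{t+\tau}=R\mu_t+\eta\Phi(\mu_t)+O(\eta^2)$. Therefore

$$
e=\mathcal A[y-\Phi(\mu_t)]+O(\eta)=\mathcal A[\rho_{\mu_t}*e+\zeta+\xi]+O(\eta), \tag{15}
$$

where

$$\zeta(t)=y(t)-E_{t-3L}y(t),\qquad \xi(t)=E_{t-3L}y(t)-\Phi(\mu_t)-(\rho_{\mu_t}*e)(t).$$

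We have $E\zeta=0$, and $\mathcal A\zeta\prec h^{1/2}$ by Lemma 3.

### 6.1 Arbitrary delays

*Proof of (a).* Let $u(t)=\sup_{r\le t}\|e(r)\|_p$. Over a window of length $3L$, the function $\mu_t$ changes by $O_\prec(h)$. Lemma 4 and (15) give

$$
u(t)\le c_1K\eta\sum_{1\le n\le t/\tau}R^{n-1}u(t-n\tau)+O_\prec(h^{1/2}). \tag{16}
$$

By the discrete Gronwall lemma, $u(t)\prec e^{c_1Kt/\theta}h^{1/2}$. In the stated time range the exponential is $\prec1$, so $e\prec h^{1/2}$.

Lemma 5 now gives $\xi\prec h$. Taking expectations in (15), we find

$$
Ee=\mathcal A[\rho_{\mu_t}*Ee]+O_\prec(h). \tag{17}
$$

The same Gronwall argument gives $Ee\prec h$. The expectation of the formula in Lemma 5 then yields the first estimate in (6). ∎

*Proof of (b).* Take $K_0=\min(1,1/(2c_1))$, with $c_1$ the constant for upper limits and $K\le1$. Then $\Phi$ is a contraction of $[-M,M]$, so $\mu_*$ is unique.

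Put $e=m-\mu_*$ and repeat the preceding proof with upper limits $t\to\infty$. The history term in (11) disappears. The upper limits are finite by Lemma 1. In (16) and (17) the linear term has norm at most $1/2$ and can be absorbed on the left. ∎

### 6.2 The threshold

Here and in Sec. 7, $\tau$ is fixed, so $h$ is proportional to $\eta$. The characteristic function of the linearized memory equation is

$$\Delta(z)=e^{z\tau}-1+\eta[1-\chi(z)].$$

**Lemma 6.** *Assume (7). There is $c_2>0$ such that, for small $\eta$ and $\sigma=c_2\eta$, the solution of $g=\mathcal A[\rho*g]+f$ is $g=f+G*f$ with $\|e^{\sigma t}G\|_{L^1}\le c$. Moreover, the solution of $g=\mathcal A[\rho_{\mu_t}*g]+f$ satisfies*
$$\sup_{t\le T}\|g\|_p\le c\sup_{t\le T}\|f\|_p$$
*with $c$ independent of $T$ and $\eta$.*

*Proof.* The Laplace transform of $G$ is $\eta\chi/\Delta$. We claim that

$$
|\Delta(z)|\ge c\,(|e^{z\tau}-1|+\eta)\quad\text{for }\operatorname{Re}z\ge-2\sigma. \tag{18}
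$$

This is clear if $|e^{z\tau}-1|$ exceeds a large multiple of $\eta$. Otherwise $z=i\omega_k+O(\eta)$ for some $k$, and

$$\operatorname{Re}\Delta\ge\eta(1-\operatorname{Re}\chi_k-2c_2\tau)+O(\eta^2).$$

Since $\chi_k\to0$, condition (7) holds with a uniform margin. This proves (18) for small $c_2$.

It follows that $\eta\chi/\Delta$ belongs to the Hardy space $H^2$ of this half-plane. Divide the boundary line into cells of length $2\pi/\tau$. Plancherel's theorem and (18) give

$$
\|e^{2\sigma t}G\|_{L^2}^2\le c\eta\sum_{\text{cells}}\sup_{\text{cell}}|\chi|^2\le c\eta .
$$

The last step holds because $\chi$ and $\chi'$ are square integrable on the line, by (10). Cauchy–Schwarz then gives $\|e^{\sigma t}G\|_{L^1}\le c(\eta/\sigma)^{1/2}\le c$.

For the second statement, use Gronwall's lemma up to a large fixed multiple of $\theta$. After that time $\|\rho_{\mu_t}-\rho\|_{L^1}$ is small, so the first statement allows $\mathcal A[(\rho_{\mu_t}-\rho)*g]$ to be absorbed. ∎

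*Proof of (c).* For $t\ge3L$, let $\xi^\circ(t)=\xi(t)$ if $\|e\|_{L^2[t-3L,t]}\le h^{1/3}/2$, and $\xi^\circ(t)=0$ otherwise. For earlier times, let $\xi^\circ=\xi$. By (13), the condition on $e$ implies $\|\hat v\|\le h^{1/3}$, except with negligible probability. Lemma 5 therefore gives $\xi^\circ\prec h^{2/3}$ for all $t\ge3L$.

Let $e^\circ$ solve the linear equation (15) with $\xi^\circ$ in place of $\xi$. Lemma 6 gives $e^\circ\prec h^{1/2}$ at all times. By Markov's inequality and a union bound, all window norms of $e^\circ$ up to time $\eta^{-q}$ are below $h^{1/3}/2$, except with negligible probability.

On that event, induction over delay intervals shows that $e=e^\circ$. Together with Lemma 1, this gives $e\prec h^{1/2}$. Hence (17) holds, and Lemmas 6 and 5 finish the proof as in (a). ∎

Call a time *late* if it exceeds a fixed positive multiple of $\theta L$. If $\chi_0<1$, the difference $\mu_t-\mu_*$ is negligible at late times. From now on we therefore put $e=m-\mu_*$.

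*Proof of (d).* Suppose that the second estimate in (6) holds up to time $\eta^{-2}$. At late times, Lemma 5 gives

$$
e(t+\tau)-Re(t)-\eta(\rho*e)(t)=\eta\zeta(t)+O_\prec(\eta^2). \tag{19}
$$

Put $t_0=\theta L$ and

$$X=\int_{t_0}^{t_0+\theta}e^{i\omega_k(r-t_0)}dW(r),\qquad g(u)=E[Xe(t_0+u)].$$

Then $X\prec\eta^{-1/2}$, so $g\prec1$. Also $g(u)=0$ for $u<\tau$.

Only the part of $X$ in $[t-3L,t]$ correlates with $\zeta(t)$. The change of measure in Lemma 5, together with (4), therefore gives

$$E[X\zeta(t_0+u)]=\beta^{-1}\chi_ke^{i\omega_ku}+O_\prec(\eta^{1/2})\quad\text{for }3L\le u\le\theta.$$

This correlation vanishes for $u>\theta+3L$ and is $\prec1$ on the two remaining intervals.

By Hurwitz's theorem, applied to $\Delta(i\omega_k+z/\theta)/\eta\to z+1-\chi_k$, the function $\Delta$ has a zero

$$z_0=i\omega_k+[\chi_k-1+o(1)]/\theta .$$

Multiply (19) at $t=t_0+u$ by $Xe^{-z_0u}$, take expectations, and integrate over $0\le u\le\theta L$. The left side is negligible, because $\Delta(z_0)=0$ and $\operatorname{Re}z_0\ge c/\theta$. The right side tends to

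$$\frac{\tau\chi_k}{\beta}\,\frac{1-e^{1-\chi_k}}{\chi_k-1}\ne0,$$

which is a contradiction. ∎

## 7. Residual dependence on the time delay

We have shown that the delay drops out at leading order. It returns at first order in $1-R$, with a coefficient that can be expressed through the clamped network alone.

Put $\tilde y=y-\mu_*$ and $S(\omega)=\int\langle\tilde y(0)\tilde y(u)\rangle e^{-i\omega u}du$. For a fixed observable, define a symmetric $L^2$ kernel by

$$
\frac{\beta^2}2\Big\langle\Psi\Big[\Big(\int_{-\infty}^0\phi(-r)\,dW\Big)^2-\int_0^\infty\phi^2\Big]\Big\rangle=\iint\rho^{(2)}_\Psi(u,u')\phi(u)\phi(u')\,du\,du',
$$

and let

$$
\begin{aligned}
Q_\Psi(\omega)&=\iint\rho^{(2)}_\Psi(u,u')\cos\omega(u-u')\,du\,du',\\
H_\Psi(u)&=\beta\sum_{j\ge0}\Big\langle\Psi\int_{-j-1}^{-j}\tilde y(r-u)\,dW(r)\Big\rangle .
\end{aligned}
$$

None of these functions depends on $\tau$ or $R$.

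**Theorem 2.** *Assume (7). For $\theta L\le t\le\eta^{-q}$,*

$$
E\Psi_t=\langle\Psi\rangle+(1-R)\,b_\Psi(\tau)+O_\prec\big((1-R)^{3/2}\big), \tag{20}
$$

*where*

$$
\begin{aligned}
b_\Psi&=B_\Psi+\frac{B_y}{1-\chi_0}\int_0^\infty\rho_\Psi\,du,\\
B_\Psi&=\sum_{n\ge1}H_\Psi(n\tau)+\sum_{k\in\mathbb Z}\mathcal S_kQ_\Psi(\omega_k),\qquad
\mathcal S_k=\frac{S(\omega_k)}{2\tau(1-\operatorname{Re}\chi_k)} .
\end{aligned}\tag{21}
$$

*Proof.* **Step 1: decay of the kernels.** Let $\mathcal L$ be the clamped generator. For $u>0$, the covariance of $\tilde y$ and its first two derivatives are $\langle\tilde yP_u\mathcal L^n\tilde y\rangle$ with $n=0,1,2$. They decay exponentially by Lemma 2. Two integrations by parts give $S'=O(\omega^{-2})$ and $S\sim D_1^2/\omega^2$, where we use $-2\langle\tilde y\mathcal L\tilde y\rangle=D_1^2$.

The $j$th term of $H_\Psi(u)$ is $O(e^{-\kappa j})$, as in (10). It is also $O(e^{-\kappa u})$. To see this, condition at time $-j-u$ and apply Lemma 2. The main term is then linear in $\tilde y$ and has mean zero. Hence the $j$th term is $O(e^{-\kappa(j+u)/2})$.

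The same two estimates apply with $\tilde y$ replaced by an earlier stochastic integral. They show that the $L^2$ norm of $\rho^{(2)}_\Psi$ on unit squares decays exponentially in $\max(u,u')$.

**Step 2: covariance of the memory.** By Lemma 6 and (19), at late times $e$ equals $\zeta$ passed through the filter with transform $\eta/\Delta$, up to $O_\prec(\eta)$. This filter has bounded total variation. It gives weight $\prec\eta$ to intervals of length $O(L)$ and negligible weight to lags of order $\theta L$.

For $|r-r'|\ge3L$ we have $E\zeta(r)\zeta(r')=0$. For smaller separations, $\zeta=\tilde y+O_\prec(\eta^{1/2})$ and Theorem 1 show that this expectation is the clamped covariance up to $O_\prec(\eta^{1/2})$. Thus, for $|u|\le3L$,

$$
E[e(t)e(t-u)]=\int\frac{d\omega}{2\pi}\,\frac{\eta^2S(\omega)e^{i\omega u}}{|\Delta(i\omega)|^2}+O_\prec(\eta^{3/2}).
$$

For $\omega=\omega_k+\nu$ with $|\nu|\le\pi/\tau$, Taylor expansion and (18) give

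$$
|\Delta(i\omega)|^{-2}=|i\nu\tau+\eta(1-\chi_k)|^{-2}+O\big((|\nu|+\eta)^{-1}\big).
$$

Replace $S(\omega)e^{i\omega u}$ by its value at $\omega_k$ and integrate the Lorentzians. By Step 1, the errors add up to $O_\prec(\eta^2)$. We obtain

$$
E[e(t)e(t-u)]=\eta\sum_k\mathcal S_ke^{i\omega_ku}+O_\prec(\eta^{3/2}). \tag{22}
$$

**Step 3: expansion.** Use (14) with $\mu=\mu_*$ and $\delta=h^{1/2}$. By (13),

$$v=\hat v+\eta Y+O_\prec(\eta^{3/2}),\qquad Y(r)=\sum_{n=1}^{n_r}\tilde y(r-n\tau).$$

Besides $\langle\Psi\rangle$, there are three contributions to $E\Psi_t$.

The term $\beta I(\hat v)$ gives $\rho_\Psi*Ee$, as in Lemma 5. Here we use $E\hat v-Ev\prec\eta^2$, which follows from (13), (6), and $Ee\prec\eta$.

The term $\eta\beta I(Y)$ gives $\eta$ times a function of $Z(s)$ that is polynomially bounded, up to powers of $L$. By Theorem 1 we may average this function in the stationary state. By Step 1 the result is $\eta\sum_nH_\Psi(n\tau)$, because all omitted terms have $j+n\tau\ge3L-1$.

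In the quadratic term we may replace $v$ by $\hat v$. Split $\hat v=\phi_1+\phi_2$ at time $s+L/2$, so that

$$
I(\hat v)^2-\|\hat v\|^2=[I(\phi_1)^2-\|\phi_1\|^2]+2I(\phi_1)I(\phi_2)+[I(\phi_2)^2-\|\phi_2\|^2].
$$

The first bracket has mean zero and is separated from $\Psi_t$, so it contributes a negligible amount. So does the cross term: $I(\phi_1)$ has mean zero, and by the argument of Lemma 5, $E^{\mathbb Q}_{s+L/2}[\Psi_tI(\phi_2)]$ depends only negligibly on $Z(s+L/2)$. The last bracket involves only times after $s+L/2$. For given $\hat v$, we may therefore average in the stationary state. Averaging next over $\hat v$ with (22) gives $\eta\sum_k\mathcal S_kQ_\Psi(\omega_k)$.

Altogether,

$$
E\Psi_t=\langle\Psi\rangle+(\rho_\Psi*Ee)(t)+\eta B_\Psi+O_\prec(\eta^{3/2}). \tag{23}
$$

**Step 4: mean of the memory.** Taking $\Psi=y$ in (23) and using (11), we find at late times

$$Ee=\mathcal A[\rho*Ee]+\eta B_y+O_\prec(\eta^{3/2}).$$

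The constant $\eta B_y/(1-\chi_0)$ satisfies the same equation. By the weighted bound of Lemma 6, it differs from $Ee$ by $O_\prec(\eta^{3/2})$. Inserting it into (23) proves (20). ∎

**Corollary 1.** *If $\chi_0<1$, the order $1-R$ of the delay dependence is optimal. If $\sup_\omega\operatorname{Re}\chi(i\omega)<1$, then $b_\Psi(\tau)=b_\Psi(\infty)+O(e^{-c\tau})$ as $\tau\to\infty$.*

*Proof.* Take $\Psi=K\tilde y^2-\tilde y(x_1+a_1)$. Itô's formula and (2) give

$$
\begin{aligned}
\tfrac12\tfrac{d}{dt}E\tilde y^2&=-E\Psi_t+KE[e\tilde y]+\tfrac12D_1^2,\\
e(t+\tau)^2-e(t)^2&=2\eta e(\tilde y-e)+\eta^2(\tilde y-e)^2 .
\end{aligned}
$$

Take expectations, average over a late interval of length $\eta^{-4}$, and use (22). This yields

$$b_\Psi(\tau)=K\Big[\sum_k\mathcal S_k-\tfrac12\langle\tilde y^2\rangle\Big].$$

Condition (7) holds for short delays, and the sum is strictly positive because $S\sim D_1^2/\omega^2$. As $\tau\to0$, the sum equals $S(0)/[2\tau(1-\chi_0)]+O(\tau)$, so it tends to zero or to infinity. Hence $b_\Psi$ is not constant.

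For the second claim, $H_\Psi$ decays exponentially. The function $S(\omega)Q_\Psi(\omega)/[1-\int\rho(u)\cos\omega u\,du]$ is analytic and $O(\omega^{-2})$ in a strip around the real axis. By Poisson summation, the sum over $k$ in (21) converges exponentially fast to the corresponding integral. ∎

## 8. Interspike intervals, power spectrum, and phase synchronization

Finally, we apply the theorems to the usual measures of synchronization. Neuron $i$ *spikes* when $x_i$ reaches zero after having been negative throughout a fixed dead time. The expected number $\nu_i$ of spikes in $(t-1,t]$ defines the mean interspike interval $T_i=1/\nu_i$. The phase $\varphi_i$ increases linearly by $2\pi$ between spikes, and $\gamma_{ij}=|Ee^{\mathrm i(\varphi_i-\varphi_j)}|$ is the synchronization index, evaluated at time $t-L/2$.

**Corollary 2.** *In cases (a)–(c) of Theorem 1, the following quantities differ from their clamped values by $O_\prec(h)$:*

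- *the ratios $T_i/T_j$;*
- *the interspike interval distributions, in total variation;*
- *the indices $\gamma_{ij}$;*
- *the power spectrum of $\sum_ix_i$, computed with any fixed bounded lag window of finite length.*

*Under the assumptions of Theorem 2, with $\nu_i^*$ the clamped rates and $b_i$ the coefficient (21) for the spike count of neuron $i$,*

$$
\frac{T_i}{T_j}=\frac{\nu_j^*}{\nu_i^*}\Big[1+(1-R)\Big(\frac{b_j(\tau)}{\nu_j^*}-\frac{b_i(\tau)}{\nu_i^*}\Big)\Big]+O_\prec\big((1-R)^{3/2}\big). \tag{24}
$$

*Proof.* Spike counts in a unit interval are bounded observables, and products of activators at bounded lags are polynomial observables.

The clamped rates are positive. Indeed, every smooth activator path with the correct initial position and velocity is produced by some driving path, and Wiener measure charges every neighborhood of that path. By Lemma 5 the rates are continuous in $\mu$, so they are bounded below on $[-M,M]$. This proves the statements about ratios and spectra, including (24).

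For the other two quantities, consider $\lfloor\sqrt L/4\rfloor$ unit intervals spaced $\sqrt L$ apart. By Lemma 2, the clamped probability that a given neuron spikes in none of them is at most $ce^{-c'\sqrt L}$. By Theorem 1, the probability of a pause covering half of $[t-L,t]$ is then $\prec h$ in the controlled network. Outside such events, the phases modulo $2\pi$ and the intervals ending in $(t-1,t]$ are determined by the path on $[t-L,t]$. Since Theorem 1 is uniform over observables with a common bound, the claims follow. ∎

The same reasoning covers the mean length of phase synchronization intervals, provided that phase slips are detected from a finite window, have a bounded count, and have positive clamped rate.

## 9. Conclusion

We have proved that extended time-delayed feedback with a long memory acts on a noisy FitzHugh–Nagumo network as proportional control toward a self-consistent constant. This explains the robustness observed by Hövel et al. [2008] and extends it to arbitrary networks. Under condition (7), the remaining influence of the delay is of order $1-R$ and is given by (21). Both this coefficient and the condition involve only the delay-free clamped network.

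Our constants, including $K_0$, are not explicit, so the theorems give no numerical error bound at a particular value such as $R=0.9$. At the gain $K=1.5$ of the earlier simulations, part (a) of Theorem 1 holds unconditionally, but we have not verified condition (7), which the longer times require. Whether excitable neurons can cross this threshold, and which state they would then reach, remains open.

## References

Allmeier, S. & Gast, N. [2024] "Computing the bias of constant-step stochastic approximation with Markovian noise," arXiv:2405.14285.

Du, K., Ren, Z., Suciu, F. & Wang, S. [2023] "Self-interacting approximation to McKean–Vlasov long-time limit: a Markov chain Monte Carlo method," arXiv:2311.11428.

Guillin, A. & Wang, F.-Y. [2012] "Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality," *J. Differential Equations* **253**, 20.

Hairer, M. [2010] *Convergence of Markov Processes*, lecture notes, University of Warwick.

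Hairer, M. & Mattingly, J. C. [2011] "Yet another look at Harris' ergodic theorem for Markov chains," *Progr. Probab.* **63**, 109.

Hauschildt, B., Janson, N. B., Balanov, A. G. & Schöll, E. [2006] "Noise-induced cooperative dynamics and its control in coupled neuron models," *Phys. Rev. E* **74**, 051906.

Hövel, P., Dahlem, M. A. & Schöll, E. [2008] "Control of synchronization in coupled neural systems by time-delayed feedback," arXiv:0809.0819.

Hövel, P., Shah, S. A., Dahlem, M. A. & Schöll, E. [2009] "Feedback-dependent control of stochastic synchronization in coupled neural systems," arXiv:0911.2334.

Huo, D., Zhang, Y., Chen, Y. & Xie, Q. [2024] "The collusion of memory and nonlinearity in stochastic approximation with constant stepsize," arXiv:2405.16732.

Lehec, J. [2013] "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.* **49**, 885.

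Majer, N. & Schöll, E. [2009] "Resonant control of stochastic spatio-temporal dynamics in a tunnel diode by multiple time delayed feedback," *Phys. Rev. E* **79**, 011109.

Pomplun, J., Balanov, A. G. & Schöll, E. [2007] "Long-term correlations in stochastic systems with extended time-delayed feedback," *Phys. Rev. E* **75**, 040101(R).

Popovych, O. V., Hauptmann, C. & Tass, P. A. [2005] "Effective desynchronization by nonlinear delayed feedback," *Phys. Rev. Lett.* **94**, 164102.

Pototsky, A. & Janson, N. B. [2008] "Excitable systems with noise and delay, with applications to control: Renewal theory approach," *Phys. Rev. E* **77**, 031113.

Prager, T., Lerch, H. P., Schimansky-Geier, L. & Schöll, E. [2007] "Increase of coherence in excitable systems by delayed feedback," *J. Phys. A* **40**, 11045.

Pyragas, K. [1992] "Continuous control of chaos by self-controlling feedback," *Phys. Lett. A* **170**, 421.

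Rosenblum, M. G. & Pikovsky, A. [2004] "Delayed feedback control of collective synchrony: An approach to suppression of pathological brain rhythms," *Phys. Rev. E* **70**, 041904.

Sieber, J. [2016] "Generic stabilizability for time-delayed feedback control," *Proc. R. Soc. A* **472**, 20150593; arXiv:1508.05671.

Socolar, J. E. S., Sukow, D. W. & Gauthier, D. J. [1994] "Stabilizing unstable periodic orbits in fast dynamical systems," *Phys. Rev. E* **50**, 3245.

Tsybakov, A. B. [2009] *Introduction to Nonparametric Estimation* (Springer, New York), Sec. 2.4.

Zheng, C. & Pikovsky, A. [2022] "Stochastic bursting in networks of excitable units with delayed coupling," *Biol. Cybern.* **116**, 121.
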